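# Entanglement entropy and effective central charges of finitely ramified graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state Rényi and von Neumann entropies of a free scalar field whose entangling boundary is a finitely ramified self-similar graph. For every mass and Rényi index, we obtain the entropy up to an error that vanishes with the cutoff. The area term is followed by a logarithm, whose coefficient is given by elementary data of the graph, and by mass-induced terms that oscillate log-periodically. Neither symmetry nor an explicit spectrum is needed, and all diamond graphs are included. We then let the field live on the graph and cut it at finitely many junctions. For a class containing the Sierpiński gasket, the entropy grows logarithmically. The effective central charge of a symmetric junction is bounded below by a dilogarithmic function of the spectral dimension and exceeds it by an explicitly bounded amount. For the gasket it lies between 0.5036 and 0.5042.

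## I. Introduction

The entanglement entropy (EE) of a local ground state is typically proportional to the area of the entangling boundary [1]. The area coefficient depends on the regulator, so the intrinsic information sits in other terms. Examples are the logarithm that measures the central charge in one dimension [2] and the finite terms induced by a mass [3].

Self-similar graphs test these statements in noninteger dimensions. Their heat kernel traces scale with the spectral dimension $d_s$ and oscillate log-periodically [4,5]. Using the replica method with a proper time cutoff $\epsilon$, Faraji Astaneh found $S\propto\epsilon^{-d_s}$ for a fractal boundary [6]. Akal computed the coefficient and its oscillations for a massless field on the diamond graphs $\mathbf D_{2l,l}$, $l\ge3$, and left open the mass-induced logarithms and the associated central charges [7]. Both works evaluate a regularized effective action rather than the entropy of a density matrix. For fields living on a fractal, the results we know of concern fermions. They include numerical studies [8] and recent general bounds which leave a logarithmic factor undetermined [9].

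Here we first treat the geometry of [6,7] as a lattice system. For $d_s<2$ we show that

$$
S_\alpha=\frac{a_\alpha(0)}{\epsilon^{d_s}}+2\kappa_\alpha\zeta_0\ln\frac1\epsilon-\kappa_\alpha\ln\det\Big(1+\frac{m^2}{L}\Big)+s_\alpha+o(1),\qquad \kappa_\alpha=\frac{1+1/\alpha}{24}, \tag{1}
$$

where $L$ is the Laplacian of the boundary and $\zeta_0$ is explicit. Equation (18) below is a version valid for every $d_s$. This settles the question left in [7], for a much wider class of graphs.

Second, we cut the graph itself. On the gasket and similar graphs with $1<d_s<2$, each symmetric junction on the cut contributes $\frac{c_{\rm eff}}6\ln\frac1\epsilon$, and $c_{\rm eff}$ is at least

$$
c_0=\frac34(2-d_s)^2+\frac14-\frac{3}{2\pi^2}\,\mathrm{Li}_2\Big(\cos^2\frac{\pi d_s}{2}\Big). \tag{2}
$$

The excess is bounded in (34).

Several tools are borrowed. We use the half-chain spectrum of Peschel and Chung and their reduction of a half-space to chains [10], Sabot's renormalization map [11], and the comparison of a graph with its decoupled cells due to Kigami and Lapidus [12]. Massless determinants on symmetric self-similar graphs were computed in [13]. The closest precedent for (2) is the effective central charge of a conformal defect [14].

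Sections II and III prepare the oscillator formulas and the graphs. Section IV treats the ramified boundary, and section V treats cuts through the graph. We conclude in section VI.

## II. Entangled oscillators

Consider the ground state of $H=\frac12(\pi^T\pi+\phi^T\mathbf K\phi)$ with $\mathbf K>0$, and divide the sites into sets $A$ and $B$. We write $S_\alpha=(1-\alpha)^{-1}\ln\mathrm{Tr}\,\hat\rho_A^{\,\alpha}$ for fixed $\alpha>0$, where $\alpha=1$ means the von Neumann limit. Constants $C,c>0$ may depend on $\alpha$, the type of graph and the cut, but not on the iteration level.

The position covariance is proportional to $X=\mathbf K^{-1/2}$. Its canonical correlations $t_j$ are the singular values of $X_{AA}^{-1/2}X_{AB}X_{BB}^{-1/2}$. Linear changes of variables inside $A$ and $B$ turn the state into a product of pairs with correlations $t_j$ [15]. Hence

$$
S_\alpha=\sum_jf(t_j^2),\qquad f(t^2)=\frac{\ln[(\nu+\frac12)^\alpha-(\nu-\frac12)^\alpha]}{\alpha-1},\qquad 2\nu=\frac1{\sqrt{1-t^2}}. \tag{3}
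$$

Fix $0<\theta<\min(\alpha,1)$, and let $|Y|_\theta$ be the sum of the $\theta$-th powers of the singular values of $Y$. This quantity is subadditive [16]. For operators $0\le Y,Y'\le x_0<1$ we have

$$
|\mathrm{Tr}f(Y)-\mathrm{Tr}f(Y')|\le C\,|Y-Y'|_\theta. \tag{4}
$$

To see this, continue $f$ as a constant beyond $x_0$, so that $0\le f'(x)\le Cx^{\theta-1}$. The operator $Y''=Y'+(Y-Y')_+$ dominates $Y$ and $Y'$. Comparing ordered eigenvalues gives

$$
0\le\mathrm{Tr}f(Y'')-\mathrm{Tr}f(Y)\le C(|Y''|_\theta-|Y|_\theta)\le C|Y''-Y|_\theta ,
$$

and the same holds for $Y'$. This proves (4).

We also need the entropy $\sigma(x)$ of half of an infinite harmonic chain with unit springs and squared mass $x$. By [10], the reduced state is thermal, with single-particle levels $(2j+1)\beta$, $j\ge0$. Here $\beta=\pi I(k')/I(k)$, where $I$ is the complete elliptic integral of the first kind, $k=(\sqrt{x+4}-\sqrt x)^2/4$ and $k'^2=1-k^2$. Thus

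$$
\sigma=\frac{\mathcal F(\alpha\beta)-\alpha\mathcal F(\beta)}{1-\alpha},\qquad \mathcal F(\beta)=-\sum_{j\ge0}\ln\big(1-e^{-(2j+1)\beta}\big).
$$

The modular transformation of the Dedekind function gives

$$
\mathcal F(\beta)=\frac{\pi^2}{12\beta}+\frac\beta{24}-\frac{\ln2}2-\mathcal F(2\pi^2/\beta).
$$

Moreover, $e^{-2\pi^2/\beta}$ is the squared nome of $k'$, which equals $x/64$ times a smooth positive function of $\sqrt x$. For bounded $x$ and every sufficiently small $\eta>0$, it follows that

$$
\sigma(x)=-\kappa_\alpha\ln x+r(x),\qquad |r'(x)|\le Cx^{\eta-1}. \tag{5}
$$

## III. Self-similar graphs

We start from a connected resistor network with energy matrix $E_0$ on a set $V_0$ of $q\ge2$ corners. The connected graph $V_1\supset V_0$ is a union of $N$ cells $\psi_i(V_0)$, with $\psi_i$ injective. We call the $p$ vertices of $J=V_1\setminus V_0$ junctions. Replacing every cell by a copy of $V_n$ produces $V_{n+1}$. Let $\mathcal GY=\sum_i\psi_iY\psi_i^T$ denote the matrix obtained by gluing $N$ copies of $Y$. We make two assumptions.

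1. Every corner $v$ lies in exactly $b$ cells and equals $\psi_i(v)$ in each of them. No cell contains two corners.
2. For some $\rho>0$, the Schur complement of $\rho\,\mathcal GE_0$ onto $V_0$ is $E_0$.

Energies and masses are defined by $E_{n+1}=\rho\,\mathcal GE_n$ and $M_{n+1}=N^{-1}\mathcal GM_n$, with $M_0=q^{-1}\mathbb 1$. We set

$$
\tau=N\rho,\qquad \epsilon=\tau^{-n/2},\qquad d_s=\frac{2\ln N}{\ln\tau},\qquad \gamma=\frac{\ln(\rho b)}{\ln\tau}. \tag{6}
$$

The indicator function of a corner is not harmonic on $V_1$, so assumption 2 gives $\rho b>1$. Together with $N\ge qb$, this shows $0<\gamma<1$. For $b=1$ we have $\gamma=1-d_s/2$. The main examples are the following.

| graph | $N$ | $b$ | $p$ | $\tau$ | $\gamma$ |
|---|---|---|---|---|---|
| diamond $\mathbf D_{bl,l}$, $l\ge2$ | $bl$ | $b$ | $b(l-1)$ | $l^2$ | $1/2$ |
| Sierpiński gasket | 3 | 1 | 3 | 5 | $\ln(5/3)/\ln5$ |
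| Vicsek set | 5 | 1 | 12 | 15 | $\ln3/\ln15$ |

The Laplacian $L_n$ is $M_n^{-1/2}E_nM_n^{-1/2}$ with Dirichlet conditions on $V_0$. By induction, $K_n=\epsilon^2L_n$ has its spectrum in $(0,k_*]$, where $k_*=q\|E_0\|$.

Our basic object is the Schur complement $\Lambda_n(z)$ of $E_n+zM_n$ onto $V_0$, for $z\ge0$. It satisfies [11]

$$
\Lambda_{n+1}(\tau z)=\mathcal R\Lambda_n(z),\qquad \Lambda_n(0)=E_0,\qquad 0\le\Lambda_n'(z)\le C, \tag{7}
$$

where $\mathcal RY$ is the Schur complement of $\rho\,\mathcal GY$ onto $V_0$. The last bound holds because $\Lambda_n'$ is the mass form of the minimizing extension, which obeys the maximum principle, and the total mass is one.

**Continuum limit.** Let $d(Y,Y')$ be the least $d$ with $e^{-d}Y'\le Y\le e^dY'$. The map $\mathcal R$ is monotone and homogeneous, so it does not increase this distance. Metrics of this kind were used for fractals by Metz [17].

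We claim that $d(\Lambda_1(x),\Lambda_0(x))\le C\sqrt x$. For $x\ge1$ both matrices are comparable to $x$. For small $x$, write a vector as $u_0\mathbf 1+u_\perp$. The two forms agree at order zero in $x$, and at order one on constant vectors. Their difference is therefore

$$
O\big(x|u_0||u_\perp|+x|u_\perp|^2+x^2u_0^2\big),
$$

while $\Lambda_0(x)\ge c(|u_\perp|^2+xu_0^2)$. This proves the claim. Applying $\mathcal R^n$ and summing a geometric series yields a limit $\Lambda=\Lambda_\infty$ with

$$
d(\Lambda_n(z),\Lambda(z))\le C\epsilon\sqrt z. \tag{8}
$$

**High frequencies.** The inverse of the interior block of $E_n+zM_n$ has nonnegative entries that decrease with $z$. Hence the off-diagonal entries of $\Lambda_n(z)$ lie between those of $E_0$ and zero. In $\mathcal G\Lambda_n(z)$, the corner block is $b$ times the diagonal part of $\Lambda_n(z)$, the mixed block is bounded, and the junction block is at least $(\mathcal GE_0)_{JJ}>0$.

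Consequently $\Lambda_{n+1}(\tau z)=\tau^\gamma\Lambda_n(z)+O(1)$. Uniformly in $z$ and $n\le\infty$, we obtain

$$
\Lambda_n(z)=\lambda_n(z)+O(1),\qquad \lambda_n(z)=\lim_{k\to\infty}\tau^{-k\gamma}\Lambda_{n+k}(\tau^kz), \tag{9}
$$

with $\lambda_n$ diagonal. The mass of a corner is $\epsilon^{2-2\gamma}/q$, so

$$
\Lambda_n(z)\ge z\,\epsilon^{2-2\gamma}/q. \tag{10}
$$

This gives $\lambda_0(z)\ge z/q$. By (8), $\lambda=\lambda_\infty$ is positive as well. Since $\lambda(\tau z)=\tau^\gamma\lambda(z)$, each diagonal entry of $\lambda$ is $z^\gamma$ times a positive continuous function of $\ln z$ with period $\ln\tau$.

## IV. Entanglement entropy across a ramified boundary

### A. Area and logarithmic terms

We put the field on $\mathbb Z\times(V_n\setminus V_0)$, with spacing $\epsilon$ along $\mathbb Z$, and cut between two neighboring slices. Diagonalizing $K_n$ in every slice respects the cut and leaves independent chains [10]. Therefore

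$$
S_\alpha=\mathrm{Tr}\,\sigma(K_n+\epsilon^2m^2). \tag{11}
$$

For a function $g$ define $\Delta_k[g]=\mathrm{Tr}\,g(K_{k+1})-N\,\mathrm{Tr}\,g(K_k)$, where $K_0$ is empty. Deleting the $p$ junctions from $K_{k+1}$ leaves $N$ copies of $K_k$. By interlacing, the two eigenvalue counting functions differ by a function $\xi_k$ with values in $[0,p]$, and

$$
\Delta_k[g]=p\,g(k_*)-\int_0^{k_*}g'(y)\,\xi_k(y)\,dy. \tag{12}
$$

Whenever the series converges, telescoping gives

$$
\mathrm{Tr}\,g(K_n)=N^na[g]-\sum_{j\ge0}\frac{\Delta_{n+j}[g]}{N^{j+1}},\qquad a[g]=\sum_{k\ge0}\frac{\Delta_k[g]}{N^{k+1}}=\lim_{n\to\infty}\frac{\mathrm{Tr}\,g(K_n)}{N^n}. \tag{13}
$$

We treat the two parts of (5) separately. For the logarithm, Schur's determinant formula and the value of the corner masses give

$$
\Delta_k[\ln(\cdot+x)]=h_k(\tau^kx)-p\gamma k\ln\tau,\qquad h_k(z)=\ln\frac{\det(\mathcal G\Lambda_k(z))_{JJ}}{\det(\mathcal GM_0)_{JJ}}. \tag{14}
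$$

With $h=h_\infty$, equations (7)–(9) imply

$$
h_k(0)=h(0),\qquad 0\le h_k'\le C,\qquad |h_k(z)-h(z)|\le C\tau^{-k/2}\sqrt z, \tag{15}
$$

$$
h(z)=p\gamma\ln z+(\text{periodic in }\ln z)+O(z^{-\gamma}),\qquad z\ge1. \tag{16}
$$

For the remainder $r$, note that (14) converges as $k\to\infty$ for each $x>0$, by (9). The derivatives $1/(y+x)$ span a dense subspace of $L^1[0,k_*]$, and the $\xi_k$ are uniformly bounded. By (12), $\Delta_k[g]$ therefore converges for every $g$ with integrable derivative. Also, $r'(\cdot+x)\to r'$ in $L^1$ as $x\to0$. Hence $\Delta_{n+j}[r(\cdot+\epsilon^2m^2)]$ tends, uniformly in $j$, to a constant independent of $m$.

Now define $a_\alpha(x)=a[\sigma(\cdot+x)]$ and

$$
\zeta_0=-\frac{p\gamma}{N-1},\qquad U(z)=\sum_{j\ge0}\frac{h(\tau^jz)-h(0)}{N^{j+1}}. \tag{17}
$$

We insert (14) into (13) and replace $h_{n+j}$ by $h$, which costs $O(\epsilon m)$ by (15). Using $N^n=\epsilon^{-d_s}$ and $n\ln\tau=2\ln(1/\epsilon)$, we reach our first main result:

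$$
\boxed{S_\alpha=\frac{a_\alpha(\epsilon^2m^2)}{\epsilon^{d_s}}+2\kappa_\alpha\zeta_0\ln\frac1\epsilon+\kappa_\alpha U(m^2)+s_\alpha+o(1).} \tag{18}
$$

It holds for every graph of section III and every $\alpha>0$, uniformly for bounded $m\ge0$. The constant $s_\alpha$ does not depend on $m$, and $a_\alpha>0$. By (16),

$$
U(z)=-\zeta_0\ln z+P_0(\ln z)+O(z^{-\gamma})
$$

for large $z$, with $P_0$ periodic. The cutoff and the mass thus combine, for $\alpha=1$, into $\frac{\zeta_0}6\ln\frac1{\epsilon m}$. In this sense $\zeta_0$ is the central charge of the boundary. For the gasket, $\zeta_0=-3\ln(5/3)/(2\ln5)$.

### B. Mass-induced terms

Let $d_s<2$, that is, $N<\tau$. We can then remove the cutoff from the mass dependence of the area term. By (14), the logarithmic part of $N^n[a_\alpha(\epsilon^2m^2)-a_\alpha(0)]$ is

$$
-\kappa_\alpha\sum_{j\ge-n}N^{-j-1}\big[h_{n+j}(\tau^jm^2)-h(0)\big].
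$$

The terms with $j<0$ are bounded by $Cm^2(\tau/N)^j$, and those with $j\ge0$ were estimated above. By dominated convergence the expression tends to $-\kappa_\alpha D(m^2)$, where

$$
D(z)=\sum_{j\in\mathbb Z}\frac{h(\tau^jz)-h(0)}{N^{j+1}}=z^{d_s/2}P_1(\ln z). \tag{19}
$$

The function $P_1$ is positive and has period $\ln\tau$, because $D(\tau z)=ND(z)$.

The remainder $r$ does not contribute. Differentiating (14) gives

$$
\mathrm{Tr}K_n^{-1}=\sum_{k<n}N^{n-1-k}\tau^kh_k'(0)\le C\tau^n,
$$

so $K_n\ge c\tau^{-n}$. Interlacing then yields $\Delta_k[y^{-s}]\le C\tau^{ks}$, and $a[y^{-s}]$ is finite for $0<s<d_s/2$. For small $\eta$, (5) implies

$$
|r(y+x)-r(y)|\le Cx^{(d_s+\eta)/2}\,y^{-(d_s-\eta)/2}.
$$

Since $a$ is a positive functional, the contribution of $r$ is $O(\epsilon^\eta)$.

The terms with $j<0$ alone show that $D(z)-U(z)=\lim_n\ln\det(1+z/L_n)$. We denote this limit by $\ln\det(1+z/L)$, which proves (1). Letting first $\epsilon\to0$ and then $m\to\infty$, we find

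$$
S_\alpha=\frac{a_\alpha(0)}{\epsilon^{d_s}}-\kappa_\alpha m^{d_s}P_1(\ln m^2)+2\kappa_\alpha\zeta_0\ln\frac1{\epsilon m}+\kappa_\alpha P_0(\ln m^2)+s_\alpha+o(1). \tag{20}
$$

For diamond graphs these functions are explicit. The minimizing extension depends only on the distance from a corner, so $\Lambda$ is the matrix of the unit interval. The junction block consists of $b$ tridiagonal matrices, and

$$
h(z)-h(0)=b\,[\,w(l^2z)-l\,w(z)\,],\qquad w(z)=\ln\frac{\sinh\sqrt z}{\sqrt z}=\sum_{k\ge1}\ln\Big(1+\frac z{\pi^2k^2}\Big).
$$

For $2\le b<l$ this gives $D(z)=(b-1)\sum_{j\in\mathbb Z}(bl)^{-j}w(l^{2j}z)$. The Mellin transform of $w$ supplies the Fourier coefficients:

$$
D(z)=\frac{b-1}{2\ln l}\sum_{k\in\mathbb Z}\frac{\pi^{1-2s_k}\zeta_R(2s_k)}{s_k\sin\pi s_k}\,z^{s_k},\qquad s_k=\frac{d_s}2+\frac{i\pi k}{\ln l}. \tag{21}
$$

Since $\mathrm{Re}\,2s_k=d_s>1$, the Riemann zeta function $\zeta_R$ does not vanish at these points. Every harmonic is therefore present.

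For $b=2$ we get $\zeta_0=-(l-1)/(2l-1)$, which is the constant heat kernel term dropped in [7]. The oscillations in $\epsilon$ found there are constant along the lattice cutoffs $\epsilon=l^{-n}$. Those in (21) remain after the cutoff is removed. Equation (18) also covers $l=2$ and $d_s>2$.

## V. Entanglement entropy inside a ramified graph

### A. Reduction to the junctions

We now place the field on the graph alone and assume $\gamma<1/2$. For $b=1$ this means $d_s>1$. Fix a level $k$ and divide the $N^k$ cells of that level into two families, whose interiors belong to $A$ and to $B$. The vertices of $V_k\setminus V_0$ may be assigned arbitrarily.

In this section $J=V_k\setminus V_0$, and $\mathcal G=\mathcal G_A+\mathcal G_B$ glues the cells of level $k$. Each cell is a copy of $V_n$. After a fixed change of units, the mass matrix is $\mathbf M=\mathcal GM_n$ and

$$
\mathbf K=\mathbf M^{-1/2}(\mathcal GE_n)\mathbf M^{-1/2}+m^2,
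$$

with Dirichlet conditions on $V_0$. All estimates will be uniform in $0\le m\le1/\epsilon$. We put $m_*=\max(1,m)$.

Let $\mathbf K_0=\mathbf K_A\oplus\mathbf K_B$ be the block of $\mathbf K$ on the set $I$ of interior vertices, and let $\Gamma=\mathbf M_I^{-1/2}(\mathcal GE_n)_{IJ}$. Define

$$
G(\omega)=\big[(\mathcal G\Lambda_n(m^2+\omega^2))_{JJ}\big]^{-1}.
$$

Block inversion in $X=\frac2\pi\int_0^\infty(\mathbf K+\omega^2)^{-1}d\omega$ gives

$$
\mathbf K_0^{1/4}X_{II}\mathbf K_0^{1/4}=1+ZZ^*,\qquad Zg=\sqrt{\tfrac2\pi}\int_0^\infty\frac{\mathbf K_0^{1/4}}{\mathbf K_0+\omega^2}\,\Gamma\,G(\omega)^{1/2}g(\omega)\,d\omega .
$$

Write $Z_A,Z_B$ for the two components of $Z$. Put $Y_A=Z_A^*Z_A$ and $R_A=Y_A/(1+Y_A)$, and likewise for $B$. The squared canonical correlations between the two interiors are the eigenvalues of $R_AR_B$. Their contribution to (3) is

$$
\Phi(Y_A,Y_B)=\mathrm{Tr}f\big(R_A^{1/2}R_BR_A^{1/2}\big).
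$$

This expression is symmetric in its arguments. Changing one argument at a time, (4) and the resolvent identity show that on norm-bounded sets

$$
|\Phi(Y_A,Y_B)-\Phi(Y_A',Y_B')|\le C\big(|Y_A-Y_A'|_\theta+|Y_B-Y_B'|_\theta\big). \tag{22}
$$

Next we express $Y_A$ through the Schur complements. Let $\Pi_A$ be the spectral measure of $\mathbf K_A^{1/2}$, and let $d\nu_A=\mu^{-2}\Gamma^Td\Pi_A(\mu)\Gamma$. To any positive matrix measure $\nu$ we associate a function and an integral kernel,

$$
F(\omega)=\int\frac{\omega^2\,d\nu(\mu)}{\mu^2+\omega^2},\qquad \mathcal K[F](\omega,\omega')=\frac2\pi\int\frac{\mu^3\,d\nu(\mu)}{(\mu^2+\omega^2)(\mu^2+\omega'^2)}. \tag{23}
$$

With this notation,

$$
Y_A=G^{1/2}\,\mathcal K[F_A]\,G^{1/2},\qquad G(\omega)^{-1}=G(0)^{-1}+\omega^2\mathbf M_J+F_A(\omega)+F_B(\omega). \tag{24}
$$

Let $\mathcal H$ be the unitary operator on $L^2(0,\infty)$ that maps the cosine transform of a function to its sine transform. Its kernel is the principal value of $\frac2\pi\frac{\omega}{\omega^2-\omega'^2}$. As quadratic forms,

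$$
\mathcal K[F]=\mathcal H^*F\mathcal H-F. \tag{25}
$$

It suffices to check this for a single $\mu$. The right side is then $\mu^2$ times the difference between the Neumann and Dirichlet resolvents of $-\partial_t^2+\mu^2$ on a half-line. That operator has kernel $\mu e^{-\mu(t+t')}$, whose cosine transform is the kernel in (23).

### B. Logarithmic law

We compare (24) with its scaling limit. Put $\ell_A(\omega)=(\mathcal G_A\lambda(\omega^2))_{JJ}$ and $\ell=\ell_A+\ell_B$. These matrices are diagonal.

The entries of $\lambda$ are pointwise limits of complete Bernstein functions, a class that is closed under such limits [18]. They vanish at zero and grow sublinearly, so $\ell_A$ has the form (23). We define

$$
Y_A^\infty=\ell^{-1/2}\,\mathcal K[\ell_A]\,\ell^{-1/2}.
$$

This operator commutes with the dilation $\omega\to\tau^{1/2}\omega$.

**Pointwise estimates.** Equations (7)–(10) give

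$$
G(\omega)^{-1}\ge c\big[(m_*+\omega)^{2\gamma}+\omega^2\epsilon^{2-2\gamma}\big]. \tag{26}
$$

For a single cell, $F^0(z)=\Lambda_n(z)-E_0-z\epsilon^{2-2\gamma}/q$ is a superposition of functions $z/(z+\mu^2)$ with $\mu^2\le k_*\epsilon^{-2}$. It obeys $F^0(z)\le Cz^\gamma$. For $z\le\epsilon^{-2}$ this follows from (7)–(9), and for larger $z$ from $F^0(z)\le(1+k_*)F^0(\epsilon^{-2})$.

The function $F_A$ is glued from $F^0(m^2+\omega^2)-F^0(m^2)$, which lies between $F^0(\omega^2)-F^0(m^2)$ and $F^0(\omega^2)$. Thus $F_A\le C\omega^{2\gamma}$. By (8) and (9), $F_A-\ell_A=O(m_*^{2\gamma}+\epsilon\,\omega^{1+2\gamma})$ for $\omega\le1/\epsilon$. Fix $0<\delta<\min(2\gamma,\frac12-\gamma)$. For all $\omega$ we then have

$$
\|F_A-\ell_A\|\le C\omega^{2\gamma}e(\omega),\qquad e(\omega)=(m_*/\omega)^\delta+(\epsilon\omega)^\delta. \tag{27}
$$

In the window $m_*\le\omega\le1/\epsilon$, (24) and (26) also give $\|G^{1/2}-\ell^{-1/2}\|\le C\omega^{-\gamma}e(\omega)$.

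**Block estimates.** Let $\omega_j=\tau^{j/2}$, and let $\chi_j$ project onto $[\omega_j,\omega_{j+1})$. Suppose that $F$ has the form (23) and $F\le C\omega^{2\gamma}$. Then $\nu([0,\mu])\le2F(\mu)\le C\mu^{2\gamma}$. Since $2\gamma<1$, the kernel in (23) is at most $C\max(\omega,\omega')^{2\gamma-1}$.

On the $i$-th interval, expand $1/(\mu^2+\omega^2)$ in powers of $\omega_{i+1}^2-\omega^2$. The first $k$ terms give an operator of rank at most $k|J|$, and the rest is at most $(1-1/\tau)^k$ times the original integrand. The singular values therefore satisfy

$$
s_{k|J|+1}\big(\chi_i\,\omega^{-\gamma}\mathcal K[F]\,\omega^{-\gamma}\chi_j\big)\le C(1-1/\tau)^k\,\tau^{-\delta|i-j|/2}. \tag{28}
$$

In particular, $Y_A$ and $Y_A^\infty$ are uniformly bounded.

For $g$ normalized and supported in the $j$-th interval, $|\mathcal Hg(\omega)|\le C\omega_j^{1/2}/(\omega+\omega_j)$ outside that interval and its two neighbors. Together with unitarity and $2\gamma+\delta<1$, this gives

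$$
\int\omega^{2\gamma}e(\omega)\,|\mathcal Hg|^2\,d\omega\le C\omega_j^{2\gamma}e(\omega_j).
$$

By (25), (27) and the Cauchy–Schwarz inequality, blocks inside the window obey

$$
\|\chi_i(Y_A-Y_A^\infty)\chi_j\|\le C\,[e(\omega_i)+e(\omega_j)].
$$

Take the geometric mean of this bound and (28), raise it to the power $\theta$, and sum over singular values and over blocks in the window. The result is $O(1)$, because $e(\omega_j)$ is a sum of two geometric sequences bounded by one there.

If $i$ lies outside the window, (26) multiplies the bound (28) for $\chi_iY_A\chi_j$ by $\min\{(\omega_i/m_*)^\gamma,(\epsilon\omega_i)^{\gamma-1}\}$. These blocks and their adjoints also sum to $O(1)$. With $\chi$ the sum of the $\chi_j$ in the window, we conclude that

$$
|Y_A-\chi Y_A^\infty\chi|_\theta\le C, \tag{29}
$$

and likewise for $B$.

**The junction sites.** We show that restoring these sites costs $O(1)$. Let $X_0=\mathbf K_0^{-1/2}\oplus\epsilon\mathbb 1_J$. From $\mathbf K\le2(\mathbf K_0\oplus C\epsilon^{-2})$ and operator monotonicity we get $X\ge cX_0$. Conversely, $X\le2(X_{II}\oplus X_{JJ})$. Here $X_{II}\le C\mathbf K_0^{-1/2}$ because $Z$ is bounded, and $X_{JJ}\le C\epsilon^{2-2\gamma}\int\|G\|\,d\omega\le C\epsilon$ by (26).

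Thus $X$ is comparable to a matrix that is block diagonal for the cut, and all $t_j$ stay uniformly below one. Deleting $|J|$ sites shifts the ordered $t_j$ by at most $|J|$ places. Hence $S_\alpha=\Phi(Y_A,Y_B)+O(1)$.

**Counting scales.** Let $\Phi_T$ be the value of $\Phi$ when $Y_A^\infty$ and $Y_B^\infty$ are truncated to $T$ consecutive intervals. These operators are block Toeplitz. By (28), removing the coupling between two adjacent stretches costs $O(1)$ in $|\cdot|_\theta$. So (22) gives $|\Phi_{T+T'}-\Phi_T-\Phi_{T'}|\le C$, and Fekete's lemma yields $\Phi_T=T\bar\Phi+O(1)$.

Closing the $T$ intervals into a ring also costs $O(1)$. The ring is diagonalized by the Floquet symbols $\hat Y(\vartheta)=\sum_jY^\infty_{0j}e^{ij\vartheta}$ at $\vartheta\in2\pi\mathbb Z/T$, where $Y^\infty_{0j}$ are the Toeplitz blocks. The symbols are continuous in $|\cdot|_\theta$, so $\bar\Phi$ is the average of $\Phi$ over $\vartheta$. They are also diagonal in the junction label $y$.

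The window contains $2\ln(1/\epsilon m_*)/\ln\tau+O(1)$ intervals. Combining this with (29), we obtain our second main result:

$$
\boxed{S_\alpha=\frac16\sum_{y\in J}c_y\,\ln\frac1{\epsilon m_*}+O(1),\qquad c_y=\frac{12}{\ln\tau}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\Phi\big(\hat Y_{A,y}(\vartheta),\hat Y_{B,y}(\vartheta)\big).} \tag{30}
$$

The coefficient $c_y$ depends only on $\alpha$ and on the corners that meet at $y$. It vanishes if only one family is present there.

### C. Effective central charge

Let $\alpha=1$, and consider a symmetric junction, meaning $\ell_A=\ell_B$ at $y$. Every cut point of the gasket or the Vicsek set is of this type. We write $c_{\rm eff}=c_y$ and $Y=2Y_A^\infty=\ell^{-1/2}\mathcal K[\ell]\ell^{-1/2}$.

The canonical correlations are the eigenvalues of $Y/(2+Y)$. We parametrize them as $\tanh u$, so that $1+Y$ has eigenvalues $e^{2u}$. The entropy $g(u)=f(\tanh^2u)$ of one mode satisfies

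$$
g'=\sinh u\,\mathrm{artanh}(1/\cosh u),\qquad g''=\cosh u\,\mathrm{artanh}(1/\cosh u)-1>0 .
$$

Thus $g$ is convex and $0\le g'\le1$.

Put $s=\sin\pi\gamma$ and $\Omega=4\pi/\ln\tau$. By self-similarity, the measure of $\ell$ in (23) is $\frac{2s}\pi\mu^{2\gamma}\varrho(d\ln\mu)$, with $\varrho$ positive and periodic. We normalize $\varrho$ to have mean one, which leaves $Y$ unchanged. Its Fourier coefficients then obey $|\varrho_j|\le1$, and

$$
\ell=\omega^{2\gamma}P,\qquad P=\sum_{j\in\mathbb Z}\frac{s\,\varrho_j\,\omega^{ij\Omega}}{\sin\pi(\gamma+ij\Omega/2)}.
$$

In the variable $\ln\omega$, equation (23) becomes $Y=P^{-1/2}V\varrho V^*P^{-1/2}$. Here $V$ is the convolution with $\frac2\pi\sqrt s\,e^{(1/2-\gamma)x}/(1+e^{2x})$. The squared modulus of its Fourier transform is

$$
y(k)=\frac{2s}{\cosh\pi k-s}\le\mathcal A\,e^{-\pi|k|},\qquad \mathcal A=\frac{4s}{1-s^2}. \tag{31}
$$

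**The nonoscillating part.** For $\varrho=1$, the operator $Y=VV^*$ is diagonal in $k$. The correlations are $t(k)=s/\cosh\pi k$, and the coefficient in (30) is

$$
c_0=\frac3\pi\int_{-\infty}^\infty f(t(k)^2)\,dk .
$$

We evaluate it by differentiating in $s$, as was done for defects in [14]. With $\cosh w=1/t$ one has $f=w\coth w-\ln(2\sinh w)$ and $df/dw=-w/\sinh^2w$. Integrating by parts gives

$$
\mathcal I:=\frac{\pi^2c_0}6=\int_{w_0}^\infty\frac{w\,\mathrm{arcosh}(s\cosh w)}{\sinh^2w}\,dw,\qquad \cosh w_0=\frac1s .
$$

We differentiate and integrate by parts once more. Substituting $s\cosh w=\cosh x$, we find

$$
\begin{aligned}
(1-s^2)\frac{d\mathcal I}{ds}&=\lim_{W\to\infty}\Big[sW-\int_{w_0}^W\frac{\sqrt{s^2\cosh^2w-1}}{\sinh w}\,dw\Big]\\
&=-s\ln s+s(1-s^2)\int_0^\infty\frac{dx}{\cosh^2x-s^2}=-s\ln s+\pi\gamma\cos\pi\gamma .
\end{aligned}
$$

Since $\mathcal I$ vanishes at $s=0$, integration yields

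$$
c_0=3\gamma^2+\frac14-\frac3{2\pi^2}\,\mathrm{Li}_2(\cos^2\pi\gamma). \tag{32}
$$

For $b=1$ this is (2). It decreases from the free boson value $1$ as $d_s\to1$ to zero as $d_s\to2$.

**Lower bound.** By (25), $1+Y=Q^*Q$, where

$$
Q=P^{1/2}Q_0P^{-1/2},\qquad Q_0=\omega^\gamma\mathcal H\omega^{-\gamma}.
$$

The operator $Q_0$ is bounded by (31) and commutes with all dilations. Fix a Floquet fiber and order its values as $u_1\ge u_2\ge\dots$. Then $u_1+\dots+u_k$ is the logarithm of the norm of the $k$-th exterior power of $Q$.

By the three lines theorem, this logarithm is a convex function of $\ln P$. It is also unchanged when $\ln P$ is translated. Averaging over translations replaces $P$ by a constant, which drops out of $Q$. By Jensen's inequality, every partial sum of the $u_j$ is therefore at least its value for $\varrho=1$. Since $g$ is convex and increasing, weak majorization [19] gives

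$$
c_{\rm eff}\ge c_0. \tag{33}
$$

**Upper bound.** Let $\xi=e^{-\pi\Omega/2}$ and assume $\tau\le70$, so that $\xi<0.01$. All traces below are taken per unit of $\ln\omega$. As a function of an eigenvalue of $Y$, the entropy $g$ has Lipschitz constant at most $1/2$.

The Fourier series of $P$ gives $|P-1|\le4.05\,\xi$. Removing the factors $P^{-1/2}$ therefore changes each eigenvalue by at most $4.23\,\xi$ times the corresponding eigenvalue of $V\varrho V^*$. The trace of the latter operator is $\frac1{2\pi}\int y\,dk\le\mathcal A/\pi^2$.

Next, the $j$-th harmonic of $\varrho$ contributes a weighted shift in $k$. Its trace norm is at most

$$
\frac1{2\pi}\int\sqrt{y(k)\,y(k+j\Omega)}\,dk\le\frac{\mathcal A}{2\pi}\Big(|j|\Omega+\frac2\pi\Big)\xi^{|j|}.
$$

By Lidskii's inequality [19], the sum of these norms over $j\ne0$ bounds the total displacement of the eigenvalues. The two steps together change $c_{\rm eff}/6$ by at most $\frac{\mathcal A}{2\pi}(1.03\,\Omega+2)\,\xi$. Hence

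$$
\boxed{0\le c_{\rm eff}-c_0\le\frac{4\sin\pi\gamma}{\cos^2\pi\gamma}\Big(2+\frac{4\pi}{\ln\tau}\Big)e^{-2\pi^2/\ln\tau}.} \tag{34}
$$

For the gasket, $\gamma=0.31739\ldots$ and $\cos^2\pi\gamma=0.29454\ldots$. Equation (32) gives $c_0=0.50363\ldots$, and the right side of (34) is below $5.3\times10^{-4}$. Therefore

$$
0.5036<c_{\rm eff}<0.5042 .
$$

For example, one of the three main triangles meets the rest of the gasket at two points. At zero mass its entropy is $\frac{c_{\rm eff}}6\,n\ln5+O(1)$.

## VI. Conclusion

We have extended the heat kernel area law for diamond boundaries to an expansion of the lattice entropy with vanishing error. It holds for all graphs of section III, all masses and all Rényi indices. The logarithmic term is governed by $\zeta_0=-p\gamma/(N-1)$. For $d_s<2$, the complex dimensions appear in a finite mass-induced term.

For cuts through the graph itself, we have proved a logarithmic law with bounded remainder. At a symmetric junction, discrete scale invariance cannot lower the effective central charge below the closed form (32). On the gasket it raises the value by at most about one part in a thousand.

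Section V requires $\gamma<1/2$, so it does not cover cuts through diamond graphs. For $\gamma\ge1/2$, the kernel in (23) diverges in the scaling limit, and that range needs a separate treatment.
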